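\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}

\title{Degeneracy of rational solutions of coupled Painlev\'e V systems:\\
a complete classification for type $D^{(1)}_{2n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Painlev\'e V Hamilton equations are the case $n=1$ of Sasano's system of
$n$ coupled Painlev\'e V equations with $D^{(1)}_{2n+1}$ symmetry. We find all
rational and all algebraic solutions of this system, for every $n$ and all
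values of the parameters. The two-fold degeneracy known for $n=1$ becomes an
exactly $2^n$-fold degeneracy on the weight lattice. The Umemura solutions,
which are unique for $n=1$, acquire a degeneracy of degree up to
$\binom{2n-1}{n}$ or extend to continuous families. The proof represents the
system as an open dressing chain joining two Schr\"odinger operators.
\end{abstract}

\section{Introduction}

The general solution of a Painlev\'e equation is a transcendental function, but
special values of the parameters allow rational solutions. These are usually
generated from a few seed solutions by an affine Weyl group of B\"acklund
transformations. Such a construction does not by itself show that all rational
solutions have been found, or how many of them share the same parameters. We
call this number the \emph{degree of degeneracy}.

For the Painlev\'e V equation, Kitaev, Law and McLeod \cite{KLM} determined the
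parameters that admit rational solutions and studied their uniqueness, and
Watanabe \cite{Wat} treated the Hamiltonian system. Clarkson and Dunning
\cite{CD} gave pairs of rational solutions with equal parameters. Aratyn, Gomes,
Lobo and Zimerman \cite{AGLZ} constructed such pairs for the Hamilton equations
from orbits of translation operators of $A^{(1)}_3$, and asked how the degree of
degeneracy changes for higher Painlev\'e systems.

Since $A^{(1)}_3=D^{(1)}_3$, Painlev\'e V begins two series of higher systems.
The one considered in \cite{AGLZ} is the series $A^{(1)}_{2n+1}$ of Noumi and
Yamada \cite{NY}, whose rational solutions are studied in \cite{GGLM,AGLZ2}. We
answer the question for the other one, Sasano's series $D^{(1)}_{2n+1}$
\cite{Sas1,Sas2}. The closest earlier work is that of Matsuda \cite{Mat}, who
classified the rational solutions for $n=2$ up to B\"acklund transformations.
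We know of no classification of the rational solutions for any $n\ge3$, or of
the algebraic solutions for any $n\ge2$.

The system, written out in \eqref{ham}, depends on $N=2n+1$ parameters
$\mathbf a=(a_1,\dots,a_N)\in\C^N$. Put
\[
m_0=\#\{k: a_k\in\Z\},\qquad m_1=\#\{k: a_k\in\tfrac12+\Z\}.
\]

\begin{theorem}\label{main}
For every $n\ge1$, the $D^{(1)}_{2n+1}$ system has an algebraic solution if and
only if one of the following mutually exclusive conditions holds.
\begin{enumerate}
\item[\rm(A)] $\cos2\pi a_1=\dots=\cos2\pi a_N$. In this case every algebraic
solution is rational and is a B\"acklund transform of one of the seeds
\eqref{seeds}. There is exactly one such solution if $2a_1\notin\Z$, and there
are exactly $2^n$ if $2a_1\in\Z$.
\item[\rm(B)] $m_0\ge1$ and $m_1\ge1$. In this case the determinant formula
\eqref{formula} lists the algebraic solutions without repetition. They form
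finitely many families, each parametrized by a torus $(\C^*)^r$, $r\ge0$.
\begin{enumerate}
\item[\rm(i)] The largest dimension of a family of rational solutions is
$\lfloor\frac{m_0-1}2\rfloor+\lfloor\frac{m_1-1}2\rfloor$.
\item[\rm(ii)] If $m_0,m_1\le2$, the number of rational solutions is the number
of sign sequences satisfying {\rm(P2)} and {\rm(P3)} in subsection \ref{sec:B}.
It lies between $1$ and $\binom{2n-1}{n}$, and both bounds are attained.
\item[\rm(iii)] Non-rational algebraic solutions exist if and only if
$a_j\in\Q\setminus\frac12\Z$ and $a_j\equiv\pm a_k \pmod{\Z}$ for some $j\ne k$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Several ideas come from earlier work. Dressing chains for Painlev\'e equations,
including chains of matrix operators, are due to Veselov and Shabat \cite{VS}
and Adler \cite{Adl}. A Lax pair with reflections of the spectral parameter was
used for Painlev\'e VI by Ormerod and Rains \cite{OR}. The absence of monodromy
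at movable poles underlies Veselov's paper \cite{Ves} and the classification for
type $A^{(1)}_{2n}$ in \cite{GGM}. The construction of solitons by interpolation
is classical \cite{Date}. Our division into types A and B extends the one made
in \cite{Mat} for $n=2$.

In section \ref{sec:back} we rewrite the system as an open dressing chain. In
section \ref{sec:deg} we show that algebraic solutions branch only at
$t=0,\infty$ and fall into two types. Subsection \ref{sec:A} counts the first
type by means of Stokes multipliers. Subsection \ref{sec:B} constructs all
solutions of the second type. Section \ref{sec:disc} compares the results with
the case $n=1$.

\section{Background}\label{sec:back}

Throughout, $t=e^x$ and a prime denotes $d/dx=t\,d/dt$. Algebraic solutions are
algebraic in $t$ and are counted as functions of $x$. Sasano's system is
$q_i'=\partial H/\partial p_i$, $p_i'=-\partial H/\partial q_i$,
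$i=1,\dots,n$, with
\begin{equation}\label{ham}
\begin{split}
H={}&\sum_{i=1}^n\big[q_i(q_i-1)p_i(p_i+t)-2a_{2i}q_ip_i+\beta_ip_i
+\theta_{2i-1}tq_i\big]\\
&+2\sum_{i<j}p_iq_j\big((q_j-1)p_j+\theta_{2j-1}\big).
\end{split}
\end{equation}
Here $\theta_0=1-a_1-a_2$, $\theta_k=a_k-a_{k+1}$ for $1\le k<N$, and
$\theta_N=a_{N-1}+a_N$ are the simple roots of $D^{(1)}_N$, and
$\beta_i=\theta_N+\sum_{j=i}^{n-1}\theta_{2j}$. Introduce the variables
\[
y_0=\tfrac t2,\qquad y_{2i-1}=q_i-\tfrac12,\qquad
y_{2i}=\tfrac t2+p_1+\dots+p_i,\qquad y_N=\tfrac12 .
\]
The Hamilton equations for $p_i$, $q_{i+1}-q_i$ and $q_n$ then read
\begin{equation}\label{chain}
(y_{k+1}-y_{k-1})'=2(-1)^k\big[y_k(y_{k+1}^2-y_{k-1}^2)-a_{k+1}y_{k+1}
+a_ky_{k-1}\big],\qquad k=1,\dots,2n.
\end{equation}
For $n=1$ these are the Painlev\'e V Hamilton equations of \cite{AGLZ}, whose
variables $z,q,p$ and parameters $\alpha_i$ are given by
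\begin{equation}\label{dict}
\begin{gathered}
t=-z^2/2,\qquad q=z(y_1+\tfrac12),\qquad p=z(y_2/t+\tfrac12),\\
(\alpha_1,\alpha_2,\alpha_3,\alpha_4)=2(a_2+a_3,\ 1-a_1-a_2,\ a_2-a_3,\ a_1-a_2).
\end{gathered}
\end{equation}

We use the following involutive B\"acklund transformations \cite{Sas1,Sas2},
where $1\le j,k\le 2n$:
\begin{equation}\label{back}
\begin{aligned}
s_k&:\quad y_k\to y_k+\frac{a_k-a_{k+1}}{y_{k+1}-y_{k-1}},
&&a_k\leftrightarrow a_{k+1},\\
\pi_0&:\quad y_j(t)\to y_j(-t)\ \text{ for all } j, &&a_1\to1-a_1,\\
\pi_N&:\quad y_j(t)\to-y_j(-t)\ \text{ for all } j, &&a_N\to-a_N.
\end{aligned}
\end{equation}
They are checked directly on \eqref{chain}. In particular, $s_k$ preserves the
$k$-th equation and changes each neighbouring equation by a multiple of it. On
$\mathbf a$ they generate all permutations, sign changes and integer
translations.

To interpret \eqref{chain} as a dressing chain, consider linear systems
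\begin{equation}\label{ZS}
\Psi'=B\Psi,\qquad B=\begin{pmatrix}u&b\\ c&-u\end{pmatrix},\qquad
\Psi=\begin{pmatrix}\psi_1\\ \psi_2\end{pmatrix},
\end{equation}
with $b,c$ independent of the spectral parameter $u$. We write
$\Sigma=\operatorname{diag}(1,-1)$. A line is \emph{invariant at $a$} if it is
spanned by a solution with $u=a$. An \emph{odd step} at $a$ uses an invariant
line $(1,y)^T$, and an \emph{even step} uses an invariant line $(y,1)^T$. The
step is the Darboux transformation $\Psi\to G\Psi$ in the table below. The
second column defines $f$ and expresses the invariance of the line.
\[
\begin{array}{cccc}
\toprule
&(b,c)&G&(\tilde b,\tilde c)\\ \midrule
\text{odd}&\big(-2f,\ y'-2(fy-a)y\big)&
\begin{pmatrix}a-u-fy&f\\-y&1\end{pmatrix}&\big(f'+2(fy-a)f,\ 2y\big)\\[4mm]
\text{even}&\big(y'+2(fy-a)y,\ 2f\big)&
\begin{pmatrix}1&-y\\ f&a-u-fy\end{pmatrix}&\big(-2y,\ f'-2(fy-a)f\big)\\
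\bottomrule
\end{array}
\]
Matrix multiplication gives $G'+GB=\tilde BG$ and $\det G=a-u$. The chosen line
is the kernel of $G$ at $u=a$.

Let the $k$-th step have the parity of $k$, with
$(a,f,y)=(a_k,y_{k-1},y_k)$. The $k$-th equation of \eqref{chain} says exactly
that step $k$ ends at the system where step $k+1$ begins. Hence \emph{solutions
of \eqref{chain} correspond bijectively to chains
$B_0\to B_1\to\dots\to B_N$ of alternately odd and even steps $G_1,\dots,G_N$
at $a_1,\dots,a_N$, with $b_0=-t$ and $c_N=1$.} One recovers $y_k$ as $-b_k/2$
for even $k$ and as $c_k/2$ for odd $k$.

Put $v_k=2y_{k-1}y_k$ and $w_k=b_kc_k$. For $1\le k\le N$ the table gives
\begin{equation}\label{vw}
w_{k-1}=v_k\Big(v_k-2a_k+(-1)^k\frac{y_k'}{y_k}\Big),\qquad
w_k=v_k\Big(v_k-2a_k-(-1)^k\frac{y_{k-1}'}{y_{k-1}}\Big),
\end{equation}
where both right hand sides are read as $0$ if $v_k=0$. Since $y_0y_N=t/4$,
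\begin{equation}\label{prod}
v_1v_3\cdots v_N=\tfrac t2\,v_2v_4\cdots v_{N-1}.
\end{equation}

The two end systems are Schr\"odinger equations. The functions
$\phi=t^{-1/2}\psi_1$ for $B_0$ and $\psi=\psi_2$ for $B_N$ satisfy
\begin{equation}\label{schr}
\phi''=\big((u-\tfrac12)^2+w_0\big)\phi,\qquad \psi''=(u^2+w_N)\psi .
\end{equation}
The product $G_N\cdots G_1$ relates them by
\begin{equation}\label{P}
(\psi,\psi')^T=P\,(\phi,\phi')^T,\qquad \det P=\prod_{k=1}^N(a_k-u),
\end{equation}
where $P$ is polynomial in $u$, $t^{\pm1/2}$ and the $y_k$.

\section{Degeneracy}\label{sec:deg}

We begin with properties shared by all algebraic solutions. Let
$\K=\bigcup_{M\ge1}\C(t^{1/M})$, where $t^{1/M}=e^{x/M}$. The first lemma rests
on the fact that $\det P$ has odd degree.

\begin{lemma}\label{nobranch}
For an algebraic solution, all $y_k$ lie in $\K$, and for every $u$ all
solutions of \eqref{schr} are meromorphic in $x$.
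\end{lemma}

\begin{proof}
Fix $x_0\in\C$ and expand any branch of the solution in Puiseux series in
$\xi=x-x_0$. The index $j$ takes the values $0$ and $N$.

\emph{Step 1: the order of the pole.} Logarithmic derivatives are $O(1/\xi)$.
If one $v_k$ had order less than $-1$, then by \eqref{vw} all $v_k$ would have
that same order, contradicting \eqref{prod}. So $v_k=O(1/\xi)$, and
$w_j=\ell_j(\ell_j+1)\xi^{-2}+o(\xi^{-2})$ for some $\ell_j\in\C$.

\emph{Step 2: the $\ell_j$ are integers.} Substitute $\xi=\epsilon X$ and
$u=1/\epsilon$. At leading order in $\epsilon$, equations \eqref{schr} become
the Bessel equations
\begin{equation}\label{bessel}
\chi_{XX}=\big(1+\ell_j(\ell_j+1)X^{-2}\big)\chi .
\end{equation}
Their formal solutions $\chi_j^\pm=e^{\pm X}(1+O(1/X))$ contain only integer
powers of $X$. These series terminate if $\ell_j\in\Z$ and diverge otherwise.

As a map from $(\phi,\phi_X)$ to $(\psi,\psi_X)$, the matrix $P$ becomes
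$\sum_{\nu\ge\nu_0}\epsilon^\nu P_\nu(X)$, where $P_{\nu_0}\ne0$ and the entries
of $P_\nu$ lie in $X^\nu\C[X^{\pm1}]$. If a nonzero $P_\nu$ intertwines the two
equations \eqref{bessel}, it sends $\chi_0^\pm$ to constant multiples
$g_\pm\chi_N^\pm$. It then contains only integer powers of $X$, so $\nu\in\Z$.

This applies to $P_{\nu_0}$. The order of $\det P$ in $\epsilon$ is the odd
number $-N$, which differs from $2\nu_0$. Hence $P_{\nu_0}$ has rank one, and
exactly one of its constants $g_\pm$ vanishes. Its kernel and its image are
lines defined over $\C(X)$, so for each $j$ one of the series $\chi_j^\pm$
converges. Thus $\ell_j\in\Z$. We take $\ell_j\ge0$, and then
\[
\chi_j^-(X)=\chi_j^+(-X)=\sqrt{2X/\pi}\,K_{\ell_j+1/2}(X).
\]

\emph{Step 3: there are no fractional powers.} Suppose that $\rho>-2$ is the
least non-integer exponent occurring in $w_0$ or $w_N$. Let $\omega_j$ be the
coefficient of $\xi^\rho$ in $w_j$. In the scaled equations this term appears
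at order $\epsilon^{\rho+2}$. We have $P_\nu=0$ for non-integer
$\nu<\nu_0+\rho+2$, since the first nonzero one would intertwine the equations
\eqref{bessel}. For $\nu=\nu_0+\rho+2$ we therefore get
\[
\partial_XP_\nu=A_NP_\nu-P_\nu A_0
+X^\rho\big(\omega_NE_{21}P_{\nu_0}-\omega_0P_{\nu_0}E_{21}\big),
\]
where $A_j$ is the companion matrix of \eqref{bessel} and $E_{21}$ is a matrix
unit.

Write $P_\nu$ in the bases $\chi_0^\pm$ and $\chi_N^\pm$. Because exactly one of
$g_\pm$ vanishes, the derivatives of its two off-diagonal entries are nonzero
constant multiples of $\omega_NX^\rho(\chi_N^\pm)^2$ and
$\omega_0X^\rho(\chi_0^\mp)^2$. Some $\omega_j$ is nonzero. After replacing $X$
by $-X$ if necessary, we conclude that $X^\rho(\chi_j^-)^2$ has a primitive in
the space $e^{-2X}X^\rho\C[X^{\pm1}]$.

The linear functional $e^{-2X}X^p\mapsto2^{-p-1}\Gamma(p+1)$ on this space
vanishes on derivatives. It is the analytic continuation in $\rho$ of
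$\int_0^\infty dX$. By \cite[6.576.4]{GR}, its value on $X^\rho(\chi_j^-)^2$ is
\[
\frac{2^\rho}{\pi\,\Gamma(\rho+2)}\,\Gamma\Big(\frac{\rho+2}2\Big)^2\,
\Gamma\Big(\frac{\rho+3}2+\ell_j\Big)\,\Gamma\Big(\frac{\rho+1}2-\ell_j\Big)\ne0 .
\]
This contradiction shows that $w_0$ and $w_N$ are Laurent series.

\emph{Step 4: there are no logarithms.} Equations \eqref{schr} now have
Frobenius bases
\[
\varphi_1=\xi^{\ell_j+1}(1+\cdots),\qquad
\varphi_2=\xi^{-\ell_j}(1+\cdots)+\Lambda_j\varphi_1\log\xi .
\]
All coefficients, including $\Lambda_j$, are polynomials in $(u-\frac12)^2$ for
$j=0$ and in $u^2$ for $j=N$. The Wronskians are nonzero constants. In these
bases $P$ is a polynomial matrix $C(u)$ whose determinant has degree $N$.
Since $P$ contains no logarithm, $\Lambda_NE_{12}C=\Lambda_0CE_{12}$. If some
$\Lambda_j\ne0$, this gives $C_{21}=0$ and
\[
\Lambda_N\det C=\Lambda_0C_{11}^2\ne0 .
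\]
The left side has odd degree in $u$ and the right side has even degree. Hence
$\Lambda_0=\Lambda_N=0$, and all solutions of \eqref{schr} are meromorphic at
$x_0$.

\emph{Step 5: the $y_k$.} Suppose that $B_{k-1}$ is meromorphic at $x_0$ and has
trivial local monodromy for all $u$, as we have shown for $k=1$. Then $y_k$ is
single-valued near $x_0$, being a ratio of the components of a solution. So
$G_k$ and $B_k$ are meromorphic. The local monodromy of $B_k$ is trivial for
$u\ne a_k$, and by continuity for all $u$. By induction no $y_k$ branches over
$t\in\C^*$, and therefore $y_k\in\K$.
\end{proof}

\begin{lemma}\label{trace}
Let all $y_k$ lie in $\C(t^{1/M})$. Along any segment $[x_0,x_0+2\pi iM]$ free
of poles, the monodromy of each $B_k$ has trace $2\cos2\pi Mu$.
\end{lemma}

\begin{proof}
The trace $\Delta(u)$ is entire. It does not depend on $k$, because the $G_k$
are periodic. The two equations \eqref{schr} give
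$\Delta(1-u)=\Delta(u)=\Delta(-u)$, so $\Delta$ has period $1$. For real $u$,
put $\Psi=e^{u(x-x_0)\Sigma}Z$. The system for $Z$ is off-diagonal, with
coefficients $be^{-2u(x-x_0)}$ and $ce^{2u(x-x_0)}$ that are bounded and
oscillate along the segment. One integration by parts gives
$\Delta(u)=2\cos2\pi Mu+O(1/u)$ as $u\to+\infty$. The error is periodic, so it
vanishes.
\end{proof}

At $t=0$ and $t=\infty$ the logarithmic derivatives in \eqref{vw} are bounded.
If one $v_k$ is unbounded there, then all $v_k^2$ are asymptotically equal, and
\eqref{prod} forces $v_k\sim\pm t/2$. This cannot happen at $t=0$. So every
algebraic solution belongs to one of two types.
\begin{description}
\item[Type A.] For all $k$, $v_k\sim(-1)^k\eta_k\,t/2$ as $t\to\infty$, with
$\eta_k=\pm1$.
\item[Type B.] All $v_k$ and $w_k$ are bounded at $t=0$ and at $t=\infty$.
\end{description}

\subsection{Case of type A: the $2^n$-fold degeneracy}\label{sec:A}

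Put $Y_k=y_k/t$ for even $k$ and $Y_k=y_k$ for odd $k$. Then $Y_0=Y_N=\frac12$,
and as $t\to\infty$
\begin{equation}\label{ratio}
Y_{k+1}/Y_{k-1}=v_{k+1}/v_k\to-\eta_k\eta_{k+1}.
\end{equation}
In particular every $Y_k$ tends to $\pm\frac12$.

\begin{lemma}\label{unique}
A solution of type A is determined by $\mathbf a$ and the limits of the $Y_k$,
and it is rational.
\end{lemma}

\begin{proof}
Equations \eqref{chain} have the form $Y_{k+1}^2-Y_{k-1}^2=L_k/(tY_k)$, where
$L_k$ is linear in $Y_{k\pm1}$ and $Y_{k\pm1}'$ with constant coefficients.
Suppose that two solutions satisfy $Y_k-\tilde Y_k=O(t^{-\nu})$ for all $k$,
with $\nu>0$. Then the right hand sides differ by $O(t^{-\nu-1})$. Starting from
$Y_0$ for even indices and from $Y_N$ for odd ones, we obtain
$Y_k-\tilde Y_k=O(t^{-\nu-1})$ for all $k$. By iteration the two solutions
coincide. Applied to $y_k(x)$ and $y_k(x+2\pi i)$, this proves rationality.
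\end{proof}

We now decide which limits occur. We have $w_k\sim t^2/4$. After replacing
$\psi_1$ by $\psi_1/t$ when $k$ is odd, the system $B_k$ takes the form
\[
\frac{d\Psi}{dt}=\Big(R_0+\frac{u\Sigma+R_1}{t}+\frac{R_2}{t^2}+\cdots\Big)\Psi .
\]
The $R_i$ do not depend on $u$, and $R_0$ is off-diagonal with eigenvalues
$\pm\frac12$. Fix eigenvectors $T_\pm$. We use the following standard facts on
an irregular singular point with distinct leading eigenvalues \cite{Sib}.
\begin{itemize}
\item There is a unique formal fundamental matrix with columns
$e^{\pm t/2}t^{\rho_\pm}(T_\pm+O(1/t))$. The $\rho_\pm$ are the diagonal entries
of $u\Sigma+R_1$ in the basis $T_\pm$, and the coefficients of the series are
polynomials in $u$.
\item In each Stokes sector exactly one fundamental matrix is asymptotic to the
formal one, and it is holomorphic in $u$.
\item The monodromy is conjugate to the product of
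$\operatorname{diag}(e^{2\pi i\rho_+},e^{2\pi i\rho_-})$ and two unipotent
Stokes matrices, one upper and one lower triangular.
\end{itemize}
Let $\mu_k^+(u)$ and $\mu_k^-(u)$ be the off-diagonal entries of the upper and
the lower Stokes matrix. They are entire functions. The $\rho_\pm$ do not depend
on $u$, because $\Sigma$ interchanges the eigenlines of $R_0$. So the trace of
the monodromy is $C_1+C_2\mu_k^+\mu_k^-$, with constants $C_1$ and $C_2\neq0$.
Lemma \ref{trace} with $M=1$ gives
\begin{equation}\label{stokesprod}
\mu_k^+\mu_k^-=C(\cos2\pi u-\cos2\pi\mathsf a)
\end{equation}
for some $C\ne0$ and $\mathsf a\in\C$.

The matrix $G_k$ maps the formal columns of $B_{k-1}$ to multiples $g_\pm(u)$ of
those of $B_k$. The $g_\pm$ are polynomials, and by taking determinants,
$g_+g_-$ is a nonzero constant times $u-a_k$. The solution annihilated by $G_k$
at $u=a_k$ satisfies $\psi_1'/\psi_1=a_k-v_k$ for odd $k$ and
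$\psi_2'/\psi_2=v_k-a_k$ for even $k$. Its exponential factor is therefore
$e^{\eta_kt/2}$, and the polynomial that vanishes at $a_k$ is $g_{\eta_k}$. By
uniqueness in the sectors, the Stokes matrices are conjugated by
$\operatorname{diag}(g_+,g_-)$. Hence
\begin{equation}\label{stokesstep}
\mu_k^\pm=\big(\kappa_k(u-a_k)^{\eta_k}\big)^{\pm1}\mu_{k-1}^\pm,
\qquad\kappa_k\in\C^* .
\end{equation}
It follows that the product \eqref{stokesprod} is independent of $k$ and
vanishes at every $a_k$. Thus \emph{a solution of type A requires condition}
(A).

The transformations \eqref{back} act bijectively on solutions of type A. Indeed,
$s_k$ is needed only when $a_k\ne a_{k+1}$. In that case $y_{k+1}=y_{k-1}$ would
give $y_{k+1}=0$ by \eqref{chain}, which is excluded for type A. The type is
preserved, because $s_k$ leaves at least one $v_j$ unchanged, and $\pi_0,\pi_N$
only change signs. Under condition (A) we may therefore assume that
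\[
\mathbf a=(\mathsf a,\dots,\mathsf a),\qquad\text{with }\ 2\mathsf a\notin\Z
\ \text{ or }\ \mathsf a\in\{0,\tfrac12\}.
\]
Substitution into \eqref{chain} verifies the following seed solutions, in which
$i=1,\dots,n$ and the $n$ signs are independent:
\begin{equation}\label{seeds}
\begin{aligned}
2\mathsf a\notin\Z:&\qquad y_{2i-1}=\tfrac12,&& y_{2i}=\tfrac t2,\\
\mathsf a=0:&\qquad y_{2i-1}=\pm\tfrac12,&& y_{2i}=\tfrac t2,\\
\mathsf a=\tfrac12:&\qquad y_{2i-1}=\tfrac12,&& y_{2i}=\pm\tfrac t2.
\end{aligned}
\end{equation}

\begin{proposition}\label{propA}
For these parameters, \eqref{seeds} are the only solutions of type A.
\end{proposition}

\begin{proof}
Let $o_k$ be the order of vanishing of $\mu_k^+$ at $u=\mathsf a$. By
\eqref{stokesstep}, $o_k-o_{k-1}=\eta_k$. By \eqref{ratio}, $Y_{k+1}$ and
$Y_{k-1}$ have the same limit whenever $o_{k+1}=o_{k-1}$.

If $2\mathsf a\notin\Z$, the zero of \eqref{stokesprod} is simple, so
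$o_k\in\{0,1\}$. Then $o_{k+1}=o_{k-1}$ for all $k$, and every $Y_k$ tends to
$\frac12$.

In the other two cases the zero is double, so $o_k\in\{0,1,2\}$. For $B_N$ the
second components of the formal columns solve \eqref{schr}, and their leading
terms do not depend on $u$. So $\mu_N^\pm$ are even in $u$. Likewise
$\mu_0^\pm$ are even in $u-\frac12$. If $\mathsf a=0$, then $o_N$ is even, so
$o_k=1$ and $Y_k\to\frac12$ for all even $k$. If $\mathsf a=\frac12$, then $o_0$
is even, so $o_k=1$ and $Y_k\to\frac12$ for all odd $k$.

In each case the limits are those of one of the seeds, and Lemma \ref{unique}
applies.
\end{proof}

\begin{exmp}
The parameters $\alpha=(10,-2,-2,-4)$ of \cite[Example 3.1]{AGLZ} correspond
under \eqref{dict} to $\mathbf a=(0,2,3)$. The two solutions computed there are
thus the images, under one and the same B\"acklund transformation, of the seeds
$(y_1,y_2)=(\pm\frac12,\frac t2)$ at $\mathbf a=0$. For general $n$ the seeds at
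$\mathbf a=0$ are the vertices of a cube: $p_i=0$, $q_i\in\{0,1\}$.
\end{exmp}

\subsection{Case of type B: soliton determinants}\label{sec:B}

Call \eqref{ZS} a \emph{soliton system} if $b,c\in\K$ and it has solutions
$\Psi^\pm=t^{\pm u}F^\pm$ with nonzero $F^\pm\in\K[u]^2$.

\begin{lemma}\label{issoliton}
For a solution of type B, every $B_k$ is a soliton system.
\end{lemma}

\begin{proof}
Let the solution be rational in $T=t^{1/M}$. In this variable the second
equation \eqref{schr} has regular singular points at $0$ and $\infty$. The
exponents are $\pm M\sqrt{u^2+w_N(0)}$ and $\pm M\sqrt{u^2+w_N(\infty)}$, so
Lemma \ref{trace} gives $w_N(0)=w_N(\infty)=0$.

For $u\notin\Q$ take the Frobenius solution
$\psi=t^u(1+\sum_{i\ge1}\lambda_i(u)T^i)$, whose coefficients are rational in
$u$. By Lemma \ref{nobranch}, $t^{-u}\psi$ is meromorphic in the $T$-plane. Its
poles lie among those of $w_N$, and their orders are bounded independently of
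$u$. It grows at most like a power of $T$, so it is rational. It is bounded at
infinity, because the exponents there are $\pm Mu$. Thus
$t^{-u}\psi=Q(T,u)/Q_0(T)$ with a fixed polynomial $Q_0$ and
$\deg_TQ\le\deg Q_0$. The coefficients of $Q$ are finite linear combinations of
$1$ and the $\lambda_i(u)$.

Clearing denominators in $u$ gives $\Psi^+$ for $B_N$. Replacing $u$ by $-u$ in
$\psi$ gives $\Psi^-$. The adjugates of the $G_k$ carry these solutions to the
other systems.
\end{proof}

We next describe all soliton systems. Comparing the highest powers of $u$ in
\eqref{ZS} shows that, after multiplication by constants,
\begin{equation}\label{normal}
F^+=\begin{pmatrix}(-u)^{d_+}+\cdots\\ -\frac c2(-u)^{d_+-1}+\cdots\end{pmatrix},
\qquad
F^-=\begin{pmatrix}\frac b2(-u)^{d_--1}+\cdots\\ (-u)^{d_-}+\cdots\end{pmatrix}.
\end{equation}
Dividing by factors $s-u$, we arrange that neither vector vanishes identically
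in $x$ at any value $u=s$. This fixes $\Psi^\pm$. Indeed, the Wronskian of two
choices of $\Psi^+$ is constant in $x$ and lies in $t^{2u}\K[u]$. It is
therefore zero, and the two choices differ by a rational function of $u$ without
zeros or poles. The same holds for $\Psi^-$.

The Wronskian $\det(\Psi^+,\Psi^-)$ is a polynomial in $u$ of degree $d_++d_-$.
Let $S$ be its set of zeros. For $s\in S$ there is $\gamma_s\in\C^*$ with
\begin{equation}\label{interp}
\Psi^+(s)=\gamma_s\Psi^-(s).
\end{equation}
We call $(d_+,d_-,S,\gamma)$ the \emph{data} of the system. Put
$\zeta_s=t^{2s}/\gamma_s$. For $0\le d\le|S|$ define the $|S|\times|S|$
determinant
\begin{equation}\label{tau}
\tau_d(S,\gamma)=\det\big(\zeta_s,\ (-s)\zeta_s,\ \dots,\ (-s)^{d-1}\zeta_s,\
(-s)^{|S|-d-1},\ \dots,\ -s,\ 1\big)_{s\in S}.
\end{equation}
The empty determinant is $1$, and $\tau_d=0$ for all other $d$.

\begin{lemma}\label{data}
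Soliton systems correspond bijectively to data with $d_\pm\ge0$, $S\subset\Q$,
$|S|=d_++d_-$ and $\gamma:S\to\C^*$. The correspondence is given by
\begin{equation}\label{bc}
b=2\tau_{d_++1}/\tau_{d_+},\qquad c=-2\tau_{d_+-1}/\tau_{d_+}.
\end{equation}
The system is rational in $t$ if and only if $S\subset\frac12\Z$. The lines over
$\K$ invariant at $a$ are those of $\Psi^+(a)$ and $\Psi^-(a)$ and, when
$a\in\Q\setminus S$, those of $\Psi^+(a)-g\Psi^-(a)$ with $g\in\C^*$.
\end{lemma}

\begin{proof}
Equation \eqref{interp} gives $t^{2s}\in\K$, so $s\in\Q$. The vector
$\partial_u(\Psi^+-\gamma_s\Psi^-)|_{u=s}$ is a solution of the form
$2x\Psi^+(s)+V$ with $V\in\K^2$. Since $x\notin\K$, it is independent of
$\Psi^+(s)$. Hence the zero $s$ of the Wronskian is simple, and $\Psi^+(s)$
spans the only line over $\K$ invariant at $s$. If $a\notin S$, the vectors
$F^\pm(a)$ form a basis of $\K^2$. A combination $\Psi^+(a)-g\Psi^-(a)$ then
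spans a line over $\K$ exactly when $t^{2a}\in\K$.

Conversely, let data be given. For each of the two components, \eqref{interp} is
a square linear system for the unknown coefficients in \eqref{normal}, with
determinant $\pm\tau_{d_+}$ after scaling the equations. Expand $\tau_{d_+}$
along its first $d_+$ columns. The $d_+$ largest elements of $S$ give the unique
highest power of $t$, and its coefficient is a nonzero multiple of two
Vandermonde determinants. So $\tau_{d_+}\ne0$, the solution is unique, and
Cramer's rule gives \eqref{bc}.

The resulting matrix $\Psi=(\Psi^+,\Psi^-)$ has determinant
$\prod_{s\in S}(s-u)$. The zeros are simple, so by \eqref{interp} neither column
vanishes at any value of $u$. Both $\Psi(s)$ and $\Psi'(s)$ annihilate
$(1,-\gamma_s)^T$, so $\Psi'\Psi^{-1}$ is polynomial in $u$. Its expansion at
$u=\infty$ shows that it has the form \eqref{ZS}.

If $S\subset\frac12\Z$, then \eqref{bc} is rational. If $b$ and $c$ are
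rational, then by uniqueness $F^\pm$ are invariant under $x\to x+2\pi i$, and
\eqref{interp} gives $2s\in\Z$.
\end{proof}

The boundary conditions and the steps of the chain can both be read from the
data. Put $\delta=d_+-d_-$.

\begin{lemma}\label{ends}
For a soliton system,
\begin{align*}
c=1&\iff \delta=1,\quad 0\in S=-S,\quad\gamma_0=\tfrac12(-1)^{d_+},\quad
\gamma_s\gamma_{-s}=\tfrac14\ \ (s\in S);\\
b=-t&\iff \delta=-1,\quad\tfrac12\in S=1-S,\quad\gamma_{1/2}=2(-1)^{d_-},\quad
\gamma_s\gamma_{1-s}=4\ \ (s\in S).
\end{align*}
\end{lemma}

\begin{proof}
Put $\kappa=\frac12(-1)^{d_+}$ and
\[
J(u)=\begin{pmatrix}1&2u\\0&1\end{pmatrix},\qquad
\tilde\Psi^\pm(u)=\kappa^{\pm1}J(u)\Psi^\mp(-u)=t^{\pm u}\tilde F^\pm .
\]
If $c=1$, then $J(u)B(-u)=B(u)J(u)$, so $\tilde\Psi^\pm$ are solutions. The
first component of $\tilde F^+$ is $2\kappa u^{d_-+1}+\cdots$. Uniqueness gives
$\delta=1$ and $\tilde\Psi^+=\Psi^+$, and then also $\tilde\Psi^-=\Psi^-$.
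Setting $u=0$ and $u=\pm s$ yields the remaining conditions.

Conversely, these conditions imply that $\tilde\Psi^\pm$ satisfy \eqref{interp}.
The second components of $\tilde F^+$ and $\tilde F^-$ are
$-\frac12(-u)^{d_+-1}+\cdots$ and $c(-u)^{d_-}+\cdots$. Since
$\tau_{d_+}\neq0$, they equal $c$ times the second components of $F^+$ and
$F^-$. The leading coefficient of the former gives $c^2=1$. At $u=0$ we have
$\tilde\Psi^+=\Psi^+$. The second component of this solution is nonzero, because
otherwise $c\psi_1=0$. Hence $c=1$.

For the second statement, apply the substitution
\[
\hat\Psi(u)=\begin{pmatrix}0&-t^{1/2}\\ t^{-1/2}&0\end{pmatrix}\Psi(\tfrac12-u).
\]
It gives a soliton system with $\hat c=-b/t$, $\hat d_\pm=d_\mp$,
$\hat S=\frac12-S$ and $\hat\gamma_{1/2-s}=(-1)^{|S|+1}/\gamma_s$, to which the
first statement applies.
\end{proof}

\begin{lemma}\label{steps}
The steps at $a$, defined over $\K$, that start from a given soliton system
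correspond bijectively to those of the following moves that leave $d_\pm\ge0$.
\begin{enumerate}
\item[\rm(1)] If $a\notin S$: choose $\sigma=\pm1$, keep $S$, and replace each
$\gamma_s$ by $(a-s)^\sigma\gamma_s$.
\item[\rm(2)] If $a\in\Q\setminus S$: add $a$ to $S$ with any
$\gamma_a\in\C^*$, and put $\sigma=0$.
\item[\rm(3)] If $a\in S$: remove $a$ from $S$, and put $\sigma=0$.
\end{enumerate}
In {\rm(2)} and {\rm(3)} the other $\gamma_s$ are unchanged. An odd step adds
$\sigma+1$ to $\delta$, and an even step adds $\sigma-1$.
\end{lemma}

\begin{proof}
The vectors $GF^\pm$ have the form \eqref{normal}, with $d_+$ raised by one for
an odd step and $d_-$ raised by one for an even step. If $F^\pm(a)$ lies on the
chosen line, $GF^\pm$ must be divided by $a-u$, and exactly once because
$\det G=a-u$. Now go through the lines of Lemma \ref{data}. For $a\notin S$ the
line of $\Psi^\mp(a)$ gives (1) with $\sigma=\pm1$, and the mixed lines give
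(2). For $a\in S$ both vectors are divided, which gives (3).

The only line that an odd step cannot use is $(0,1)^T$. It is invariant exactly
when $b=0$. This is equivalent to $F^-=(0,1)^T$, that is, to $d_-=0$. So the
excluded move is exactly the one that would give $d_-=-1$. Even steps are
treated in the same way.
\end{proof}

To solve these conditions, form the graph with vertices
$(k,s)\in\{0,\dots,N\}\times\Q$ and edges
\[
(k-1,s)\sim(k,s),\qquad (0,s)\sim(0,1-s)\ \ (s\ne\tfrac12),\qquad
(N,s)\sim(N,-s)\ \ (s\ne0).
\]
Its components are paths, one for each class $\pm s+\Z$. The classes $\Z$ and
$\frac12+\Z$ give rays starting at $(N,0)$ and $(0,\frac12)$. All other paths are
infinite in both directions. For each $k$ with $a_k\in\Q$, call the edge
$(k-1,a_k)\sim(k,a_k)$ the \emph{$k$-th cut}. Removing the cuts breaks the paths
into \emph{segments}.

For a set of vertices $\mathcal S$ and a sequence
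$\sigma=(\sigma_1,\dots,\sigma_N)$ put
\[
S_k=\{s:(k,s)\in\mathcal S\},\qquad
\delta_k=\sigma_1+\dots+\sigma_k-\tfrac12\big(1+(-1)^k\big).
\]
We call $(\mathcal S,\sigma)$ a \emph{pattern} if the following conditions hold.
\begin{enumerate}
\item[(P1)] $\mathcal S$ is a union of finite segments, contains $(N,0)$ and
$(0,\frac12)$, and does not contain both ends of any cut.
\item[(P2)] $\sigma_k=0$ if $a_k\in S_{k-1}\cup S_k$, and $\sigma_k=\pm1$
otherwise. Moreover $\sigma_1+\dots+\sigma_N=1$.
\item[(P3)] $|\delta_k|\le|S_k|$ for all $k$.
\end{enumerate}
Under (P1) and (P2), $|S_0|$ is odd, and $|S_k|$ differs from $|S_{k-1}|$, by
one, exactly when $\sigma_k=0$. Hence
\begin{equation}\label{parity}
\delta_k\equiv|S_k|\pmod 2 .
\end{equation}
A \emph{weight} on a pattern is a function $\gamma:\mathcal S\to\C^*$ such that
\begin{equation}\label{weight}
\begin{gathered}
\gamma(k,s)=(a_k-s)^{\sigma_k}\gamma(k-1,s)\qquad(s\ne a_k),\\
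\gamma(0,s)\gamma(0,1-s)=4,\qquad \gamma(N,s)\gamma(N,-s)=\tfrac14,\\
\gamma(0,\tfrac12)=2(-1)^{(|S_0|+1)/2},\qquad
\gamma(N,0)=\tfrac12(-1)^{(|S_N|+1)/2}.
\end{gathered}
\end{equation}
On each segment, one value of $\gamma$ determines the others. The last line
fixes this value on the initial segments of the two rays, and on the other
segments it is free. If $\mathcal S$ consists of $r+2$ segments, the weights
therefore form a torus $(\C^*)^r$.

\begin{proposition}\label{propB}
Solutions of type B correspond bijectively to weighted patterns, through
\begin{equation}\label{formula}
y_k=-\frac{\tau_{d_k+(-1)^k}\big(S_k,\gamma(k,\cdot)\big)}
{\tau_{d_k}\big(S_k,\gamma(k,\cdot)\big)},\qquad d_k=\frac{|S_k|+\delta_k}2 .
\end{equation}
The solution is rational if and only if $\mathcal S$ lies on the two rays.
\end{proposition}

\begin{proof}
By Lemmas \ref{issoliton} and \ref{data}, a solution of type B gives a sequence
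of data, one for each $B_k$, and is determined by it. By Lemmas \ref{ends} and
\ref{steps}, a sequence of data comes from a chain with $b_0=-t$ and $c_N=1$
exactly when (P1)--(P3) and \eqref{weight} hold. Here (P1) collects the
conditions on the finite sets $S_k$, the sum rule in (P2) expresses
$\delta_0=-1$ and $\delta_N=1$, and (P3) expresses $d_\pm\ge0$. Formula
\eqref{formula} is \eqref{bc}, and the rationality criterion is that of Lemma
\ref{data}.

Finally, (P1) requires a cut on each ray, which is condition (B). This is
incompatible with (A), so every solution \eqref{formula} is of type B.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Type A requires (A) and type B requires (B). Part (A) therefore follows from
Lemma \ref{unique}, Proposition \ref{propA} and the reduction that precedes it.

Assume (B). The union of the two initial segments satisfies (P1). Every
$\mathcal S$ satisfying (P1) extends to a pattern, as follows. If it has $r+2$
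segments, exactly $2r+2$ of the $\sigma_k$ must vanish. Give the remaining ones,
whose number is odd, the signs $+,-,+,\dots,+$. Then $|\delta_k|\le1$, and (P3)
follows from \eqref{parity}. There are only finitely many patterns, since there
are at most $N$ finite segments.

(i) A ray with $m$ cuts has $m$ finite segments. We must select the first and
may not select two neighbours. So the largest number of further segments is
$\lfloor(m-1)/2\rfloor$.

(ii) For $m_0,m_1\le2$ only the two initial segments can be selected on the
rays, and the weight is unique. Condition (P2) asks for $n$ plus signs and $n-1$
minus signs, which gives the upper bound. Suppose that $|a_k|>n$ for every
$a_k\in\frac12+\Z$. Then each $S_k$ contains
$\pm\frac12,\dots,\pm(n-\frac12)$, while $|\delta_k|\le n$. So (P3) always holds
and the upper bound is attained. Suppose instead that $a_1=\frac12$, $a_N=0$ and
$m_0=m_1=1$. Then $S_k$ is empty for $0<k<N$, so (P3) determines $\sigma$ and
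the lower bound is attained.

(iii) A doubly infinite path has a finite segment exactly when it carries at
least two cuts.
\end{proof}

\begin{exmp}
Let $n=2$ and $\mathbf a=(0,a_2,a_3,a_4,\frac12)$ with
$a_2,a_3,a_4\notin\frac12\Z$. For rational solutions $S_k=\{0,\frac12\}$ when
$1\le k\le4$, and all three choices of $(\sigma_2,\sigma_3,\sigma_4)$ satisfy
(P3). With $\bar a_k=a_k-\frac12$, formula \eqref{formula} gives
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{ccccc}
\toprule
(\sigma_2,\sigma_3,\sigma_4)&y_1&y_2&y_3&y_4\\ \midrule
(+,+,-)&\dfrac{-a_4}{a_4t-4a_2a_3}&\dfrac{a_3t}{a_4t-4\bar a_2a_3}&
a_4-\dfrac{4\bar a_2\bar a_3}{t}&\dfrac{\bar a_4t}{\bar a_4t-4\bar a_2\bar a_3}\\
(+,-,+)&\dfrac{-a_3}{a_3t-4a_2a_4}&\dfrac{a_4t}{a_3t-4\bar a_2a_4}&
\dfrac{-\bar a_2}{\bar a_3t-4\bar a_2a_4}&
\dfrac{\bar a_3t}{\bar a_3t-4\bar a_2\bar a_4}\\
(-,+,+)&\dfrac{-a_2}{a_2t-4a_3a_4}&4a_3a_4-\bar a_2t&
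\dfrac{-\bar a_3}{\bar a_2t-4\bar a_3a_4}&
\dfrac{\bar a_2t}{\bar a_2t-4\bar a_3\bar a_4}\\
\bottomrule
\end{array}
\]
These are all the rational solutions for these parameters. This three-fold
degeneracy persists while three of the parameters vary continuously.
\end{exmp}

\begin{exmp}
Let $n=2$ and $\mathbf a=(\frac12,a,a,a_4,0)$. Then
$(y_1,y_2,y_3,y_4)=(0,Ct^{2a},0,0)$ solves \eqref{chain} for every constant $C$.
For $2a\in\Z$ this is a continuous family of rational solutions. For
$a\in\Q\setminus\frac12\Z$ and $C\ne0$ the solutions are algebraic and not
rational.
\end{exmp}

\section{Discussion}\label{sec:disc}

For $n=1$, Theorem \ref{main} and \eqref{dict} show that the Painlev\'e V
Hamilton equations have exactly two rational solutions when all $\alpha_i$ are
even integers, and at most one otherwise. The pairs of \cite{AGLZ} belong to
case (A). Case (B) consists of the solutions expressed by Umemura polynomials,
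for which determinant formulas are known \cite{MOK}. With only three parameters,
case (B) has $m_0,m_1\le2$ and a single sign sequence. This explains why those
solutions show no degeneracy.

For $n\ge2$ degeneracy occurs in both cases. The degree is infinite exactly when
$m_0,m_1\ge1$ and $\max(m_0,m_1)\ge3$. The largest finite degree is
\[
\max\Big\{2^n,\binom{2n-1}{n}\Big\}=2,\ 4,\ 10,\ 35,\ \dots
\qquad\text{for } n=1,2,3,4,\dots
\]
From $n=3$ on it is attained by the generalized Umemura solutions.

We have not treated the coupled Painlev\'e VI systems of type $D^{(1)}_{2n+2}$
\cite{Sas1}. Both Lemma \ref{nobranch} and the division into two types use the
odd length of the chain, so that series needs further arguments.

\end{document}
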